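\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Spinc}{\operatorname{Spin}^c}
\newcommand{\HFK}{\widehat{\mathit{HFK}}}
\newcommand{\EH}{\mathit{EH}}
\newcommand{\rk}{\operatorname{rank}}

\title{On cosmetic crossing changes of closed $3$-braids\\
and the twisting of quasipositive surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cosmetic crossing conjecture asserts that a crossing change which
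preserves the type of an oriented knot is nugatory. We prove it for all
closed $3$-braids, and for generalized crossing changes of every order.

The closed $3$-braids that are not fibred bound, up to mirror image,
quasipositive surfaces. A twist along an arc of such a surface is a
Legendrian stabilization. Following its effect on sutured Floer homology,
we obtain a criterion that excludes cosmetic crossing changes and that makes
no reference to the braid index.
\end{abstract}

\bigskip

A crossing change leaves a knot as it was if the crossing can be undone by
turning over a connected summand. Such a change is called \emph{nugatory}.
Any other crossing change that preserves the oriented knot type is called
\emph{cosmetic}. The cosmetic crossing conjecture, which goes back to
X.-S.~Lin \cite[Problem 1.58]{Kirby}, says that there are none.

The conjecture holds for the unknot by work of Gabai and of Scharlemann and
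Thompson \cite{Gabai,ST}, for two-bridge knots by Torisu \cite{Torisu}, and
for fibred knots by Kalfagianni \cite{Kalfagianni}. Later results cover
genus one knots with non-trivial Alexander polynomial \cite{BFKP,Ito},
certain satellites \cite{BK}, many knots whose branched double cover is an
L-space \cite{LM}, and special alternating knots \cite{Boninger}. Wang
\cite{Wang} settled the case in which the crossing lies on the band of a
band sum. In this paper we prove:

\medskip
\noindent\textbf{Theorem \ref{main}.} \emph{A knot of braid index at most
three admits no cosmetic crossing change of any order.}
\medskip

In view of Kalfagianni's theorem the work lies in the closed $3$-braids that
are not fibred. These were classified by Ni \cite{Ni}. They have unbounded
genus, and for infinitely many of them the genus is not detected by the
Alexander polynomial. Up to mirror image, each bounds a quasipositive surface.

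A cosmetic crossing change is a twist along an arc on a Seifert surface $F$
of minimal genus. There are two kinds of arcs, and they need different
arguments.

\begin{enumerate}
\item The arc does not separate $F$. If $F$ is quasipositive, its
realizations as the ribbon of a Legendrian graph determine a finite,
non-empty set of $\Spinc$ structures on the exterior of $F$. Each twist can
be carried out by a positive or by a negative stabilization, and this makes
the set strictly larger.

\item The arc separates $F$. Now the Seifert form does not change, and the
two stabilizations give the same $\Spinc$ structure. The sutured Floer
homology groups before and after a twist are joined by an exact triangle. We
show that the third group of the triangle is non-zero and locate it among the
$\Spinc$ structures. For our knots there is no room for it.
\end{enumerate}

The outcome is Theorem \ref{criterion}, which also applies to knots that are
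not given as closed $3$-braids. We do not prove the conjecture for all
strongly quasipositive knots.

The use of bypass attachments to follow Legendrian stabilizations in sutured
Floer homology is due to Stipsicz and V\'ertesi \cite{SV} and to Etnyre,
Vela-Vick and Zarev \cite{EVZ}. Li and Ye \cite{LY} studied the
corresponding triangles for arcs in the instanton setting, and the
commutation of bypasses in Lemma \ref{convex} is of the kind used in these
papers. Sutured Floer homology was applied to the cosmetic crossing
conjecture before, by Wang \cite{Wang}.

\section{Laying the groundwork}

\subsection{Crossing discs and Seifert surfaces}

A \emph{crossing disc} for an oriented knot $K\subset S^3$ is an embedded
disc $D$ that meets $K$ in two points of opposite sign. A \emph{crossing
change of order} $q\neq 0$ gives the two strands $q$ full twists along $D$.
The ordinary crossing changes are those with $q=\pm1$. The change is
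\emph{nugatory} if $\partial D$ bounds an embedded disc in $S^3-K$. It is
\emph{cosmetic} if it is not nugatory and the new knot is isotopic to $K$ as
an oriented knot.

We shall use the following consequence of Gabai's work \cite{Gabai} on Dehn
filling and the Thurston norm. See \cite{ST,BFKP} for $q=\pm1$ and
\cite{KL,Kalfagianni,BK} for arbitrary order.

\begin{proposition}\label{arc}
Given a cosmetic crossing change of $K$, the disc $D$ can be chosen so that
some minimal genus Seifert surface of $K$ misses $\partial D$ and meets $D$
in a single arc.
\end{proposition}

Let $F$ be a connected Seifert surface of genus $g$ for a knot, and let
$a\subset F$ be a properly embedded arc. Throughout the paper we write
\[
N=F\times[-1,1],\qquad M=S^3-\operatorname{int}N,\qquad
c=\partial(a\times[-1,1]),\qquad H=H_1(M;\Z).
\]
By Alexander duality, $H\cong\Z^{2g}$ and $H_2(M)=0$. The manifold $M$ is
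irreducible.

Cut $N$ along the disc $a\times[-1,1]$ and reglue with $n$ full turns. This
takes $F$ to a surface $F_n\subset N$. All $F_n$ have the same exterior $M$,
and the curves $\gamma_n=\partial F_n\subset\partial M$ differ by Dehn twists
along $c$. We regard $\gamma_n$ as a suture on $M$.

In the situation of Proposition \ref{arc}, the circle $\partial D$ is a
push-off of $c$ into $M$. The new knot is $\partial F_{\pm q}$, and $c$ does
not bound a disc in $M$.

\subsection{Sutured Floer homology}

Let $(Y,\gamma)$ be a connected balanced sutured manifold. A $\Spinc$
structure on it is represented by a nowhere vanishing vector field that
points out of $Y$ along $R_+(\gamma)$, into $Y$ along $R_-(\gamma)$, and from
$R_-(\gamma)$ to $R_+(\gamma)$ along the sutures. Fields that are homotopic
outside a ball represent the same structure, and the structures form an
affine space over $H_1(Y)$. With coefficients in $\Z/2$, put
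\[
V(Y,\gamma)=\mathit{SFH}(-Y,-\gamma)=\bigoplus_{\s}V(Y,\gamma,\s).
\]
This is Juh\'asz's sutured Floer homology \cite{J1}, with the orientation
that suits contact structures. It is finite dimensional. Its \emph{support}
is the set of $\s$ with $V(Y,\gamma,\s)\neq0$. We need the following facts.

\begin{itemize}
\item[(S1)] If $(Y,\gamma)$ is taut, then $V(Y,\gamma)\neq0$. If $F$ is a
minimal genus Seifert surface of a knot $K$ of genus $g$, then
$\dim V(M,\gamma_0)=\dim\HFK(K,g)$ \cite{J2}.

\item[(S2)] If $\dim\HFK(K,g)<4$, then the minimal genus Seifert surface of
$K$ is unique up to isotopy \cite{J3}.

\item[(S3)] Assume $H_1(Y)$ is torsion free. Build $Y$ from a collar of
$R_-(\gamma)$ with equally many $1$-handles and $2$-handles, and let
$\tau(Y,\gamma)\in\Z[H_1(Y)]$ be the determinant of the resulting boundary
matrix in the maximal abelian cover. The coefficients of $\tau(Y,\gamma)$ are
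the Euler characteristics of the groups $V(Y,\gamma,\s)$, up to an overall
sign, a translation and an inversion of $H_1(Y)$ \cite{FJR}.
\end{itemize}

We call a decomposing surface $S\subset Y$ \emph{simple} if it has no closed
components and
\begin{itemize}
\item each component of $\partial S$ lies either in the annulus of a suture,
where it is oriented like the suture, or in $R(\gamma)$;
\item the components of $\partial S$ in any one component of $R(\gamma)$ are
parallel, coherently oriented and non-separating.
\end{itemize}
A $\Spinc$ structure is \emph{outer} for $S$ if it is represented by a unit
vector field that is nowhere equal to the negative unit normal of $S$.

\begin{itemize}
\item[(S4)] If $S$ is simple and the decomposition along $S$ is taut, then
the support of $V(Y,\gamma)$ contains a structure that is outer for $S$
\cite{J2}.

\item[(S5)] Assume that $\chi(R_+)=\chi(R_-)$ on each component of
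$\partial Y$. If $S$ is simple, $\ft$ is outer for $S$, and $\fu$ lies in the
support, then $(\fu-\ft)\cdot[S]\geq0$.
\end{itemize}

Statement (S5) combines the adjunction inequality of \cite{J3} with the fact,
from \cite{J2}, that an outer structure realizes equality in it. The sign
convention will not matter.

\subsection{Contact structures and bypasses}

Let $\xi$ be a contact structure on $Y$ with convex boundary and dividing set
$\gamma$. Its normal field defines a structure $\s_\xi$.

\begin{itemize}
\item[(C1)] There is a class $\EH(\xi)\in V(Y,\gamma,\s_\xi)$. It is non-zero
if $(Y,\xi)$ embeds in the tight contact structure on $S^3$ \cite{HKM1}.

\item[(C2)] Attaching a bypass to $Y$ changes $\gamma$ to a dividing set
$\gamma'$ and induces a map $V(Y,\gamma)\to V(Y,\gamma')$. It takes the
contact class of $\xi$ to that of the enlarged contact structure. The maps of
disjoint bypasses commute \cite{HKM2}. The summand of $\s$ is mapped to the
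summand of the structure that extends $\s$ by the normal field of the bypass
layer \cite{J4}.

\item[(C3)] Suppose that one of the two segments of the attaching arc cuts
off, together with an arc of $\gamma$, a disc whose interior misses $\gamma$
and which meets the attaching arc only in that segment. Then the bypass either
creates a contractible dividing curve or is trivial. A trivial bypass layer is
$I$-invariant \cite{Honda}, so its map is an isomorphism.

\item[(C4)] A bypass rotates three parallel dividing arcs in a disc through
$60^\circ$. Three successive rotations restore the dividing set, and the
three maps form an exact triangle. This is Honda's bypass triangle; see
\cite{EVZ,LS}.
\end{itemize}

A Seifert surface is \emph{quasipositive} if it is isotopic to the band
surface of a braid that is a positive word in the band generators. By
Bennequin's inequality \cite{Bennequin}, such a surface has maximal Euler
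characteristic among all Seifert surfaces, without closed components, of its
boundary. A surface obtained from it by cutting along an arc is again
quasipositive \cite{R1}.

\section{The twisting of a quasipositive surface}

\subsection{Stabilization and non-separating arcs}

Let $\cC(F)$ be the set of tight, positive, cooriented contact structures on
$S^3$ for which $\partial M$ is convex, with dividing set $\gamma_0$ and
positive region $R_+(\gamma_0)$. A quasipositive surface is the ribbon of a
Legendrian graph \cite{BI}, so for such a surface $\cC(F)$ is not empty. Put
\[
\cR(F)=\{\,\s_{\xi|M} : \xi\in\cC(F)\,\}.
\]
By (C1), the set $\cR(F)$ lies in the support of $V(M,\gamma_0)$. In
particular it is finite. Its cardinality depends only on the isotopy class of
the oriented surface $F$.

Let $A\subset\partial M$ be an annulus around $c$, and let $U\subset M$ be a
collar of $A$. Thus $U$ is a solid torus with core $c$. The curve $\gamma_n$
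crosses $A$ in two strands. Consider an arc in $A$ that starts on one strand,
spirals once around $A$, and ends on the same strand. For one sense of the
spiral, a bypass along this arc changes the two strands by a Dehn twist along
$c$. There are two arcs with this sense, one for each starting strand. We
call the two bypasses the \emph{twisting bypasses}, and we fix the direction
of twisting so that they turn $\gamma_n$ into $\gamma_{n+1}$.

\begin{lemma}\label{stabilize}
Let $\xi\in\cC(F_n)$. Attaching either twisting bypass to $\xi|M$ gives the
restriction to $M$ of an element of $\cC(F_{n+1})$.
\end{lemma}

\begin{proof}
The boundary of the disc $a\times[-1,1]$ meets the dividing set twice. Hence,
after Legendrian realization of $c$, a neighbourhood of this disc in $N$ is a
contact $1$-handle, that is, a standard neighbourhood of a Legendrian arc.
Stabilize the arc, positively or negatively, and replace the handle by a
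standard neighbourhood of the stabilized arc. This enlarges $M$ by one bypass,
and the two signs give the two twisting bypasses \cite{EH,SV,EVZ}. The
contact structure on $S^3$ has not changed. An isotopy moves the enlarged
manifold back to $M$.
\end{proof}

\begin{proposition}\label{nonseparating}
If $F$ is quasipositive and $a$ does not separate $F$, then
$|\cR(F_q)|>|\cR(F)|$ for every $q>0$.
\end{proposition}

\begin{proof}
The twisting bypasses define two $H$-equivariant bijections
\[
\sigma_\pm\colon\Spinc(M,\gamma_n)\longrightarrow\Spinc(M,\gamma_{n+1}).
\]
Both alter a vector field only in $U$. Hence $\sigma_+-\sigma_-=k[c]$ for an
integer $k$ that depends only on the local model. We can evaluate $k$ on the
exterior of a Legendrian unknot. Its two stabilizations have different
rotation numbers, so $k\neq0$.

Some closed curve on $F$ crosses $a$ once and therefore links $c$ once. So
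$k[c]$ has infinite order in $H$. By Lemma \ref{stabilize},
\[
\cR(F_{n+1})\supset\sigma_+\cR(F_n)\cup\sigma_-\cR(F_n).
\]
A finite non-empty set is not invariant under a translation of infinite
order. Thus $|\cR(F_{n+1})|>|\cR(F_n)|$ for all $n\geq0$.
\end{proof}

\subsection{The exact triangle of a separating arc}\label{triangle section}

In this subsection and the next, $F$ is quasipositive and $a$ cuts it into
two pieces $P_1$ and $P_2$. Then $c$ separates $\partial M$, so $[c]=0$ in
$H$.

Fix one of the twisting bypasses and rotate once more. In $A$ the new
dividing set consists of the core $c$ and two boundary-parallel arcs, one on
each side of $c$. Up to isotopy it does not depend on $n$, and we denote it
by
\[
\gamma_\infty=\partial P_1\sqcup\partial P_2\sqcup c .
\]
Each of $R_\pm(\gamma_\infty)$ is a copy of $P_1\sqcup P_2$ with one open
disc removed, and $c$ is the boundary of this hole. In one of the two regions
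the hole lies in $P_1$, in the other it lies in $P_2$.

Write $V_n=V(M,\gamma_n)$ for $n=0,1,\dots,\infty$. By (C4) there are exact
triangles
\begin{equation}\label{triangle}
V_n\stackrel{\psi_n}{\longrightarrow}V_{n+1}\longrightarrow V_\infty
\stackrel{\delta_n}{\longrightarrow}V_n ,
\end{equation}
where $\psi_n$ is the map of the twisting bypass.

Every bypass along an arc in $A$ alters a vector field only in $U$. Two
fields for the same suture that agree outside $U$ differ by a multiple of
$[c]=0$. We may therefore identify all the sets $\Spinc(M,\gamma_n)$,
including the one for $n=\infty$, by matching fields that agree outside $U$.
By (C2), the maps of all these bypasses preserve the resulting grading. We
write $V_n(\s)$ for the summands and $d_n(\s)$ for their dimensions.

By Lemma \ref{stabilize}, (C1) and (C2),
\begin{equation}\label{nested}
\cR(F_n)\subset\cR(F_{n+1}),\qquad\text{and}\qquad
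\psi_n\neq0\text{ on }V_n(\s)\text{ for all }\s\in\cR(F_n).
\end{equation}

\begin{lemma}\label{convex}
For each $\s$, the sequence $d_0(\s),d_1(\s),d_2(\s),\dots$ is convex.
\end{lemma}

\begin{proof}
Work in the grading $\s$. Exactness of (\ref{triangle}) gives
\[
d_{n+1}-d_n=d_\infty-2\rk\delta_n .
\]
So we have to show that $\rk\delta_{n+1}\leq\rk\delta_n$.

Divide $A$ into an upper and a lower annulus, and perform the three rotations
of (\ref{triangle}) in the upper one. All three dividing sets cross the lower
annulus in two strands, so we can attach a twisting bypass there. It commutes
with the three rotations, and it turns the dividing sets of the $n$-th
triangle into those of the $(n+1)$-st. Thus
\[
\psi'\circ\delta_n=\delta_{n+1}\circ\iota ,
\]
where $\psi'\colon V_n\to V_{n+1}$ and $\iota\colon V_\infty\to V_\infty$ are
the maps of the lower bypass.

In $\gamma_\infty$ the two lower strands are joined at the top and bound a
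half-disc. For one of the two twisting bypasses, the upper of the two
segments of the spiral crosses this half-disc. We choose that one. The
segment then cuts off the tip of the half-disc. The bypass only twists the
two strands, so it creates no closed curve, and by (C3) the map $\iota$ is an
isomorphism. The inequality follows.
\end{proof}

\subsection{The third group of the triangle}

From now on we also assume that $c$ does not bound a disc in $M$. In
particular, neither $P_1$ nor $P_2$ is a disc.

Let $Z$ be the exterior of $P_1\sqcup P_2$, with the sutures
$\gamma_Z=\partial P_1\sqcup\partial P_2$. We obtain $(Z,\gamma_Z)$ from
$(M,\gamma_\infty)$ by attaching a $2$-handle $D^2\times I$ along the annulus
of the suture $c$. The discs $D^2\times\partial I$ fill the two holes. Note
that $H_1(Z)=H$.

\begin{lemma}\label{taut}
The sutured manifold $(M,\gamma_\infty)$ is taut. Hence $V_\infty\neq0$.
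\end{lemma}

\begin{proof}
The surface $P_1\sqcup P_2$ is quasipositive, so it has maximal Euler
characteristic for its boundary. If $\partial P_i$ bounded a disc in $M$, we
could replace $P_i$ by that disc and raise the Euler characteristic. Thus no
suture bounds a disc in $M$.

Let $T\subset M$ be an oriented surface without closed components and with
$\partial T=\gamma_\infty$. Cap off $c$ in the $2$-handle. At most one closed
component appears, and it is not a sphere. Discarding it leaves a Seifert
surface for $\partial P_1\sqcup\partial P_2$ of Euler characteristic at least
$\chi(T)+1$. Therefore
\begin{equation}\label{chi}
\chi(T)\leq\chi(P_1\sqcup P_2)-1=\chi(R_\pm(\gamma_\infty)).
\end{equation}

Now take any surface in the class of $R_\pm(\gamma_\infty)$ whose boundary
consists of curves parallel to the sutures. It has no disc components. We can
turn it into a surface $T$ as above by joining oppositely oriented boundary
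curves with annuli and discarding closed components, and this does not raise
its Thurston complexity. So $R_\pm(\gamma_\infty)$ is norm minimizing by
(\ref{chi}). It is incompressible, since a compression would violate
(\ref{chi}). Finally, $M$ is irreducible. The last assertion is (S1).
\end{proof}

Let $I\subset\Z[H]$ be the augmentation ideal. Recall that $h\mapsto h-1$
induces an isomorphism $H\cong I/I^2$.

\begin{lemma}\label{square}
We have $\tau(M,\gamma_\infty)\in I^2$.
\end{lemma}

\begin{proof}
Write $R=R_-(\gamma_\infty)=R'\sqcup R''$, where $R'$ is the component with
the hole. Build $M$ from a collar of $R$ with $k+1$ handles of index one and
$k+1$ handles of index two. After handle slides, one $1$-handle $p$ joins
$R'$ to $R''$ and all others have both feet on $R'$. Let $B$ be the boundary
matrix, with a row for each $2$-handle and a column for each $1$-handle.

The attaching curve of a $2$-handle $r$ visits $R''$ along paths $p\,u\,p^{-1}$,
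with $u$ a loop in $R''$. Each visit contributes a term $h(1-u)$, with
$h\in H$, to the entry $B_{r,p}$. Let $u_r\in H_1(R'')$ be the sum of these
loops. Then $B_{r,p}\in I$, and its class in $I/I^2=H$ is the image of
$-u_r$.

Expand $\det B$ along the column $p$. We find that $\det B\in I$, and that
its class in $I/I^2$ is the image of $-\sum_r z_ru_r$, where $z_r\in\Z$ is the
augmentation of the cofactor of $B_{r,p}$. By Cramer's rule,
$z=\sum_r z_r\,r$ is a cycle in $C_2(M,R;\Z)$. The sum $\sum_r z_ru_r$ is the
component in $H_1(R'')$ of $\partial z\in H_1(R)$.

If $z=0$ we are done. Otherwise the augmented matrix has rank $k$. Then
\[
H_2(M,R)\cong\ker\bigl(H_1(R)\to H\bigr)
\]
has rank one. This kernel contains the class of $c$, which is non-zero in
$H_1(R')$ because $R'$ has two boundary components. So $\partial z$ is a
rational multiple of that class, and its component in $H_1(R'')$ vanishes.
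\end{proof}

The next lemma ties $V_\infty$ to the tight contact structure on $S^3$.

\begin{lemma}\label{location}
If the support of $V_\infty$ consists of a single structure $\ft$, then
$\cR(F)=\{\ft\}$.
\end{lemma}

\begin{proof}
For a structure $\s$ on $(M,\gamma_\infty)$, let $\bar\s$ be its extension to
$Z$ by the vertical field on $D^2\times I$. The map $\s\mapsto\bar\s$ is
$H$-equivariant.

Let $\xi\in\cC(F)$, and let $\s\in\cR(F)$ be its structure. Adding to $M$ a
neighbourhood of the convex disc $a\times[-1,1]$ gives $Z$, with convex
boundary and dividing set $\gamma_Z$. The normal field of $\xi|Z$ agrees with
a representative of $\bar\s$ outside the union of $U$ and the $2$-handle,
and this union is a ball. Hence $\s_{\xi|Z}=\bar\s$. By (C1), $\bar\s$ lies in
the support of $V(Z,\gamma_Z)$.

Let $0\neq\phi\in H_2(M,\partial M)$. Since $(M,\gamma_\infty)$ is taut and
$H_2(M)=0$, the class $\phi$ is represented by a groomed surface $S$, without
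closed components, that gives a taut decomposition
(\cite[Lemma 0.7]{Gabai}; see also \cite{J3}). Groomed means that $S$ meets
each component of $R(\gamma_\infty)$ either in parallel, coherently oriented,
non-separating closed curves, or in arcs whose geometric and algebraic
intersection numbers with each boundary curve agree up to sign. Each of the
three sutures separates $\partial M$, so all these algebraic intersection
numbers vanish. Therefore there are no arcs, and $S$ is simple. By (S4), the
structure $\ft$ is outer for $S$.

Discard the components of $S$ whose whole boundary is parallel to sutures.
Their boundaries are null-homologous in $\partial M$ and $H_2(M)=0$, so the
class of $S$ is still $\phi$. The structure $\ft$ is still outer. Cap off the
boundary curves parallel to $c$ with horizontal discs in $D^2\times I$. The
result $\bar S\subset Z$ has no closed components and is simple. The capped
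curves were oriented like the suture, so the vertical field is the positive
normal of the new discs. Thus $\bar\ft$ is outer for $\bar S$.

We apply (S5) to $Z$ and get
\[
(\s-\ft)\cdot\phi=(\bar\s-\bar\ft)\cdot[\bar S]\geq0 .
\]
This holds for both $\phi$ and $-\phi$, and $H$ is torsion free. Hence
$\s=\ft$.
\end{proof}

\subsection{A criterion}

We now put the two kinds of arcs together.

\begin{theorem}\label{criterion}
Let $K$ be a knot whose minimal genus Seifert surface $F$ is unique up to
isotopy and quasipositive. Assume that
\begin{enumerate}
\item $\dim V(M,\gamma_0,\s)\leq1$ for every $\s$, and
\item at most one structure in the support of $V(M,\gamma_0)$ lies outside
$\cR(F)$.
\end{enumerate}
Then $K$ admits no cosmetic crossing change of any order.
\end{theorem}

\begin{proof}
Suppose there is one. By Proposition \ref{arc} it is a twist along an arc
$a\subset F$, and $c$ does not bound a disc in $M$. The twisted surface is
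again a minimal genus Seifert surface of $K$, so it is isotopic to $F$.
Exchanging the two surfaces if necessary, we may assume that it is $F_q$ with
$q>0$. In particular $|\cR(F_q)|=|\cR(F)|$, and $F_q$ satisfies both
assumptions. By Proposition \ref{nonseparating}, the arc $a$ separates $F$.

By (\ref{nested}) we have $\cR(F_q)=\cR(F)$. Let $\s$ lie in this set. Then
$d_0(\s)=d_q(\s)=1$, so $d_1(\s)\leq1$ by Lemma \ref{convex}. By
(\ref{nested}) the map $\psi_0\colon V_0(\s)\to V_1(\s)$ is non-zero, hence an
isomorphism. The exact triangle gives
\begin{equation}\label{miss}
V_\infty(\s)=0\qquad\text{for all }\s\in\cR(F).
\end{equation}

Let $e_n$ be the sum of the $d_n(\s)$ over all $\s\notin\cR(F)$. This
sequence is convex, and $e_0=e_q\leq1$. Hence $e_1\leq1$, and
\[
\dim V_\infty\leq e_0+e_1\leq2 .
\]
By Lemma \ref{taut} the group $V_\infty$ is not zero. By Lemma \ref{square}
and (S3) its total Euler characteristic vanishes. So it has two generators of
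opposite parity, and $\tau(M,\gamma_\infty)=h-h'$ for two elements
$h,h'\in H$ that record their $\Spinc$ structures. Since $h-h'\in I^2$, we
get $h=h'$.

Thus the support of $V_\infty$ is a single structure $\ft$. By Lemma
\ref{location} it belongs to $\cR(F)$. This contradicts (\ref{miss}).
\end{proof}

\begin{corollary}\label{rank two}
Let $K$ bound a quasipositive surface $F$ with $\dim V(M,\gamma_0)=2$. Assume
that, up to a unit, $\tau(M,\gamma_0)=1\pm x$ for a non-trivial $x\in H$.
Then $K$ admits no cosmetic crossing change of any order.
\end{corollary}

\begin{proof}
The surface $F$ has minimal genus, and it is unique by (S1) and (S2). By (S3)
the two generators of $V(M,\gamma_0)$ lie in different $\Spinc$ structures.
At least one of these belongs to $\cR(F)$. So Theorem \ref{criterion}
applies.
\end{proof}

\section{Closed $3$-braids and the conjecture of Lin}

\subsection{The band generators and the sutured torsion}

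The braid group $B_3$ has the presentation
\[
B_3=\langle a_1,a_2,a_3\mid a_2a_1=a_3a_2=a_1a_3\rangle ,
\]
where $a_1=\sigma_1$, $a_2=\sigma_2$ and $a_3=\sigma_2\sigma_1\sigma_2^{-1}$
are the band generators. A word in these generators defines a Seifert surface
for its closure, made of three discs and one half-twisted band for each
letter. Building on Xu's description of the shortest words \cite{Xu}, Ni
classified the fibred closed $3$-braids and computed the top group of their
knot Floer homology in all cases. For knots his results say the following.

\begin{theorem}[Ni \cite{Ni}]\label{Ni}
Let $K$ be a knot of genus $g$ that is a closed $3$-braid and is not fibred.
Then $K$ or its mirror image is the closure of a word
\begin{equation}\label{word}
a_1^{p_1}a_2^{p_2}a_3^{p_3}\;a_1^{p_4}a_2^{p_5}a_3^{p_6}\cdots
a_1^{p_{3m-2}}a_2^{p_{3m-1}}a_3^{p_{3m}},\qquad m\geq1,\quad p_s\geq1 .
\end{equation}
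Moreover, $\HFK(K,g;\Z)\cong\Z^2$.
\end{theorem}

The band surface $F$ of the word (\ref{word}) is quasipositive, and
$\dim V(M,\gamma_0)=2$ by (S1). It remains to compute the torsion.

\begin{proposition}\label{torsion}
Let $K$ and $F$ be as above. Then, up to a unit,
\[
\tau(M,\gamma_0)=1-(-1)^m x
\]
for a non-trivial element $x\in H$.
\end{proposition}

\begin{proof}
Write $S^3=W\cup W'$, where $W$ is a solid torus around the braid axis. Let
$\theta$ be the braid angle; it is the circle coordinate of the solid torus
$W'$. We take the three discs $D_i$, $i\in\Z/3$, to be meridian discs of $W$.
They cut $W$ into three balls $B_i$, with $B_i$ between $D_i$ and $D_{i+1}$.
Each band has its core on $\partial W$, at a constant value of $\theta$, and
runs across one of the annuli $\partial W\cap B_i$. We then say that it has
type $i$.

We choose the numbering so that the side of $D_i$ that belongs to
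$R=R_-(\gamma_0)$ faces $B_i$. We choose the direction of $\theta$, and the
numbering of the syllables of (\ref{word}), so that the $s$-th syllable has
type $s\bmod 3$.

The bands cut the three annuli into discs, which we call \emph{windows}. The
manifold $M$ consists of $W'$ and the three balls, glued along the windows.
Hence $M\simeq W'\cup E$, where $E$ is a forest with a vertex for each ball
and, for each window, an edge from its ball to $W'$. In particular, the core
of $W'$ represents a non-trivial element $x\in H$.

The surface $R$ retracts to a graph with a vertex in each ball and an edge for
each band. Follow the edge of a band of type $i$ at the angle $\theta$.
Because of the half twist, it leaves $B_i$ through one of the two windows next
to the band. Call this window $w$. It then passes through $W'$, around the rim
of $D_{i+1}$. It enters $B_{i+1}$ through the window $f(w)$ of type $i+1$
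that contains the angle $\theta$.

All bands are twisted in the same sense. So either $w$ is always the window
before the band, or it is always the window after it. In both cases each
window occurs as $w$ for exactly one band.

Let $\Theta$ be the graph with a vertex for each window $w$ and an edge from
$w$ to $f(w)$. It maps to $W'$ by the paths just described. The inclusion
$R\to M$ factors up to homotopy as
\[
R\longrightarrow\Theta\cup E\longrightarrow W'\cup E .
\]
The first map is a homotopy equivalence, as one sees by collapsing the three
trees of $E$. Consequently
\[
H_*(M,R;\Z[H])\cong H_*(W',\Theta;\Z[H]),
\]
where the right hand side is the homology of the mapping cylinder of
$\Theta\to W'$ relative to $\Theta$.

Each component of $\Theta$ retracts to a periodic orbit of $f$. Let $w_s$ be
the window between the syllables $s-3$ and $s$. The image of $f$ consists of
such windows, so all periodic orbits lie among them. There are two cases. In
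both, the formula remains valid in the universal cover of $W'$, where $s$ runs
through $\Z$.

If $w$ is the window before the band, then $f(w_s)=w_{s+1}$. There is one
periodic orbit, and it runs once around $W'$. Then $\tau(M,\gamma_0)$ is a
unit. This is impossible by (S3), since $\dim V(M,\gamma_0)=2$.

So $w$ is the window after the band, and $f(w_{s+3})=w_{s+1}$. If $m$ is odd,
there is one periodic orbit and it runs twice around $W'$. If $m$ is even,
there are two and each runs once around $W'$. Hence $H_1(M,R;\Z[H])$ is the
kernel of
\[
\Z[H]/(x^2-1)\to\Z[H]/(x-1)\qquad\text{or of}\qquad
\bigl(\Z[H]/(x-1)\bigr)^2\to\Z[H]/(x-1),
\]
respectively. These kernels are $\Z[H]/(1+x)$ and $\Z[H]/(1-x)$. The torsion
is the determinant of a square presentation matrix of this module, and the
claim follows.
\end{proof}

\begin{example}
The closure of $a_1^2a_2^2a_3a_1a_2a_3$ is a knot of genus three, with $m=2$.
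Its torsion $1-x$ has augmentation zero. So its Seifert matrix is singular,
and its Alexander polynomial has span less than six. The two generators of the
top knot Floer group cancel in the Alexander polynomial, but their $\Spinc$
structures are different.
\end{example}

\subsection{The conjecture for closed $3$-braids}

\begin{theorem}\label{main}
A knot of braid index at most three admits no cosmetic crossing change of any
order.
\end{theorem}

\begin{proof}
For fibred knots, and for crossing changes of every order, this is
Kalfagianni's theorem \cite{Kalfagianni}. Let $K$ be a closed $3$-braid that is
not fibred. The statement is invariant under taking mirror images, so by
Theorem \ref{Ni} we may assume that $K$ is the closure of a word
(\ref{word}). Its band surface is quasipositive and has
$\dim V(M,\gamma_0)=2$. By Proposition \ref{torsion}, Corollary
\ref{rank two} applies.
\end{proof}

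The hypotheses of Corollary \ref{rank two} are stable under Hopf plumbing,
along arbitrary arcs. This gives many further knots.

\begin{corollary}
Let $K$ bound a surface that is obtained from one of the surfaces of
Proposition \ref{torsion} by plumbing and deplumbing positive Hopf bands.
Then $K$ admits no cosmetic crossing change of any order.
\end{corollary}

\begin{proof}
Both operations preserve quasipositivity \cite{R2}. Plumbing a Hopf band adds
a product $1$-handle to the sutured exterior. This does not change the
dimension of sutured Floer homology \cite{J1}. The first homology of the old
exterior injects into that of the new one, and the boundary matrix in (S3)
stays the same. So the torsion keeps the form $1\pm x$ with $x$ non-trivial,
and Corollary \ref{rank two} applies.
\end{proof}

\end{document}
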